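\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{An $\Omega(\omega^{2.32})$ Lower Bound for Coloring Outerstring Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct outerstring graphs with clique number at most $\omega$ and chromatic number $\Omega(\omega^{2.32})$; more precisely, clique number $2^k$ can force $5^k$ colors.
The best previous lower bound was $\binom{\omega+1}{2}$, due to Krawczyk and Walczak [Combinatorica '17].
Hence outerstring graphs are not quadratically $\chi$-bounded, and this holds even if all the strings are monotone.
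Our graphs come from powers of a triangle-free graph.
Most of the work goes into showing that the fractional chromatic number of interval filament graphs can approach $\omega(3\omega-1)/2$, which is $5$ in the triangle-free case.
Whether outerstring graphs are polynomially $\chi$-bounded remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph class is \emph{$\chi$-bounded} if there is a function $f$, called a \emph{binding function}, such that $\chi(G) \leq f(\omega(G))$ for every graph $G$ of the class.\footnote{We write $\chi$, $\omega$, and $\alpha$ for the chromatic number, the clique number, and the independence number.}
Once a class is known to be $\chi$-bounded, the next task is to find how fast its smallest binding function grows.

\emph{Outerstring graphs} are the intersection graphs of curves, called \emph{strings}, that lie in the upper half-plane and have one endpoint on the $x$-axis.
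An outerstring graph is \emph{monotone} if the strings can be chosen so that each meets every horizontal line at most once.
Another subclass is that of \emph{interval filament graphs}~\cite{Gavril00}.
There, each string is the graph of a continuous non-negative function that is defined on a closed interval and vanishes at both of its endpoints.

Rok and Walczak~\cite{RW19} proved that outerstring graphs are $\chi$-bounded.
Their binding function is doubly exponential; see also~\cite{FHS26} for a recent account.
In the other direction, Krawczyk and Walczak~\cite{KW17} built interval filament graphs with $\chi=\binom{\omega+1}{2}$.
This has remained the best lower bound for the whole class of outerstring graphs~\cite{RW19,DKMW23}, which left open whether the class has a quadratic binding function.
We show that it does not.

\begin{theorem}\label{thm:main}
For every positive integer $k$, there is a monotone outerstring graph $G$ with $\omega(G) \leq 2^k$ and $\alpha(G) < |V(G)|/(5^k-1)$.
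In particular, $\chi(G) \geq 5^k$.
\end{theorem}

Every binding function for outerstring graphs is therefore in $\Omega(\omega^{\log_2 5})$, where $\log_2 5 = 2.3219\ldots$

We obtain these graphs by amplification.
Under the lexicographic product, both the clique number and the fractional chromatic number $\chi_f$ multiply.
Moreover, as we will see, the powers of the interval filament graphs that we build are monotone outerstring graphs.
So it is enough to find a single such graph with $\chi_f > \omega^2$.
The graphs of~\cite{KW17} do not qualify, since $\binom{\omega+1}{2} \leq \omega^2$.
We improve their bound by a factor that tends to~3, and we do so for the fractional chromatic number.

\begin{theorem}\label{thm:filament}
For every positive integer $t$ and every $\delta>0$, there is an interval filament graph $G$ with $\omega(G) \leq t$ and $\chi_f(G) \geq \frac{t(3t-1)}{2}-\delta$.
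\end{theorem}

With $\delta<1$, this gives interval filament graphs with $\omega \leq t$ and $\chi \geq t(3t-1)/2$.
With $t=2$, it gives triangle-free graphs with $\chi_f \geq 5-\delta$, whose powers yield Theorem~\ref{thm:main}.

\paragraph{Outline of the proof of Theorem~\ref{thm:filament}.}
Think of every vertex as receiving one unit of color.
We start with the dyadic subintervals of $[0,1]$, two of them being adjacent when one ends where the other begins.
This graph is triangle-free, and it needs almost three units of color.
The intervals above a generic point form an independent set.
By recursively placing small copies of the family at such points, we ensure that every coloring puts almost three units on the intervals above a \emph{single} point.
Such a set of intervals uses as many colors as three pairwise adjacent vertices, but contributes at most one vertex to a clique.

We then use these independent sets as the elements of a poset in an on-line game.
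One player repeatedly adds a maximal element while keeping the width at most $t$, and the other gives disjoint sets of colors to incomparable elements.
The dyadic graph has edges, so we can afford it only when the new element lies in no antichain of size $t$.
Such an element costs almost three units, and any other element is a single vertex and costs one unit.
We adapt a strategy of Felsner~\cite{Felsner97} to these costs.
It forces a chain with almost $3t-2$ units at the top of the poset.
The game then restarts with width $t-1$, on elements incomparable to that chain.
In total, almost $(3t-2)+(3t-5)+\dots+1 = t(3t-1)/2$ units are used.

Finally, we lay out all possible plays of the game along the real line, following the method of game graphs of Krawczyk and Walczak~\cite{KW17}.
Their lower bound comes from Felsner's game with one vertex per element.
The new ingredients here are the replacement of vertices by colorful independent sets, and an analysis that holds for fractional colorings.

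\paragraph{Chromatic number of grounded intersection graphs.}
Gy\'arf\'as~\cite{Gyarfas85} proved that circle graphs are $\chi$-bounded.
Davies and McCarty~\cite{DM21} found the first polynomial bound for this class.
Its optimal binding function is $\Theta(\omega \log \omega)$, by results of Kostochka~\cite{Kostochka88} and Davies~\cite{Davies22}.
Together with~\cite{KW17}, this gives an upper bound of $O(\omega^3 \log \omega)$ for interval filament graphs.
The theorem of Rok and Walczak was preceded by special cases due to McGuinness~\cite{McGuinness96}, Suk~\cite{Suk14}, and Laso\'n, Micek, Pawlik, and Walczak~\cite{LMPW14}.
Davies, Krawczyk, McCarty, and Walczak~\cite{DKMW23} showed that grounded L-shapes can be colored with $17\omega^4$ colors.
They conjectured a polynomial bound for grounded segments, and asked for tight bounds for interval filament graphs.
Without the grounding condition, even segments do not form a $\chi$-bounded class~\cite{Pawlik14}.

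Ageev~\cite{Ageev96} constructed a triangle-free circle graph with chromatic number~5.
This does not imply Theorem~\ref{thm:main}, because the growth rate of the chromatic number of lexicographic powers is $\chi_f$ rather than $\chi$.
For the effect of such products on binding functions, see Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST13}.

\paragraph{Limits of the construction.}
We do not decide whether outerstring graphs are polynomially $\chi$-bounded.
The powers of a fixed graph $G$ give the exponent $\log \chi_f(G)/\log \omega(G)$, so a negative answer by this route needs graphs for which this ratio is unbounded.
Among the bounds of Theorem~\ref{thm:filament}, the best ratio is reached at $t=2$.
Our strings may also cross each other many times.
Thus the construction says nothing about grounded segments.

\paragraph{Open questions.}
The first question is whether the triangle-free case can be pushed further.

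\begin{question}
Does every triangle-free outerstring graph have fractional chromatic number at most~5?
\end{question}

The second is whether multiple crossings are needed.

\begin{question}
Do intersection graphs of grounded segments have a quadratic binding function?
\end{question}

\section{Definitions and auxiliary lemmas}

We write $[n]$ for $\{1,\dots,n\}$.
Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.
In a poset, a \emph{down-set} is a set closed under taking smaller elements, and an \emph{up-set} is the complement of a down-set.
The \emph{width} of a poset is the largest size of an antichain.

\paragraph{Fractional colorings and products.}
For a positive integer $b$, a \emph{$b$-coloring} $\varphi$ of a graph $G$ gives each vertex a set of $b$ colors, so that adjacent vertices get disjoint sets.
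For $X \subseteq V(G)$, let $\varphi(X) := \bigcup_{v \in X} \varphi(v)$.
The \emph{fractional chromatic number} $\chi_f(G)$ is the infimum of $|\varphi(V(G))|/b$ over all $b$ and all $b$-colorings $\varphi$.
By linear programming duality~\cite{SU97}, there are non-negative integer weights on $V(G)$, with total $W>0$, such that every independent set has weight at most $W/\chi_f(G)$.

The \emph{lexicographic product} $G \cdot H$ has vertex set $V(G) \times V(H)$.
In it, $(u,u')$ and $(v,v')$ are adjacent if $uv \in E(G)$, or if $u=v$ and $u'v' \in E(H)$.
The next lemma is classical; see~\cite{GS75,SU97}.

\begin{lemma}\label{lem:product}
We have $\omega(G \cdot H) \leq \omega(G)\,\omega(H)$ and $\chi_f(G \cdot H) \geq \chi_f(G)\,\chi_f(H)$.
\end{lemma}
\begin{proof}
A clique of $G \cdot H$ meets at most $\omega(G)$ of the sets $\{v\} \times V(H)$, each in at most $\omega(H)$ vertices.
A $b$-coloring of $G \cdot H$ uses at least $b' := \lceil b\,\chi_f(H) \rceil$ colors on each of these sets.
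Keeping $b'$ of them for each $v$ gives a $b'$-coloring of $G$, which uses at least $b' \chi_f(G)$ colors.
\end{proof}

\paragraph{Filament models.}
Two intervals \emph{overlap} if they intersect and neither contains the other.
The \emph{overlap graph} of a family of intervals has one vertex per interval and one edge per overlapping pair.
A \emph{filament model} of a graph $G$ gives each vertex $v$ a closed interval $I(v)=[\ell(v),r(v)]$, with all endpoints distinct, so that:
\begin{itemize}
\item[(F1)] if $I(u)$ and $I(v)$ are disjoint, then $uv \notin E(G)$;
\item[(F2)] if $I(u)$ and $I(v)$ overlap, then $uv \in E(G)$;
\item[(F3)] if $I(u) \subsetneq I(v) \subsetneq I(w)$ and $uv, vw \notin E(G)$, then $uw \notin E(G)$.
\end{itemize}
The following lemma is a form of Gavril's characterization of interval filament graphs~\cite{Gavril00}.

\begin{lemma}\label{lem:filament}
A graph with a filament model is an interval filament graph.
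\end{lemma}
\begin{proof}
Write $u \prec v$ if $I(u) \subsetneq I(v)$ and $uv \notin E(G)$.
By (F3), this is a partial order.
Draw a vertical line through each endpoint, and sufficiently many further vertical lines between any two consecutive endpoints.
On each line, give distinct heights to the vertices whose interval meets the line, following a linear extension of $\prec$ on these vertices.
If the line passes through an endpoint of $I(v)$, then $v$ is minimal among them, and we give it height~0.
All other heights are positive.
Between any two consecutive endpoints, we use every linear extension at least once.
We then interpolate linearly between consecutive lines.

Adjacent vertices are incomparable, and their intervals intersect by (F1).
They thus appear in both orders, so their curves cross.
Non-adjacent vertices with intersecting intervals are comparable by (F2), so their curves never meet.
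\end{proof}

\paragraph{Monotone strings.}
Two linear orders $<_x$ and $<_y$ on $V(G)$ form a \emph{monotone model} of $G$ if the following holds.
\begin{itemize}
\item[(M)] If $u <_x v <_x w$, $uw \in E(G)$, and $uv, vw \notin E(G)$, then $v <_y u$ and $v <_y w$.
\end{itemize}
The complements of these graphs are the \emph{magical graphs} of Pach and Tomon~\cite{PT20}, and the next lemma is theirs.
We include a short proof.

\begin{lemma}\label{lem:draw}
A graph with a monotone model is a monotone outerstring graph.
\end{lemma}
\begin{proof}
Let $n := |V(G)|$, and let $x(v), y(v) \in [n]$ be the ranks of $v$ in the two orders.
For $i \in [n]$, set $V_i := \{v : y(v) \geq i\}$.
Let $\prec_i$ be the transitive closure, on $V_i$, of the relation ``$u <_x v$ and $uv \notin E(G)$.''
Note that $<_x$ is a linear extension of $\prec_i$.

We claim that if $uw \in E(G)$ and $i = \min(y(u),y(w))$, then $u$ and $w$ are incomparable in $\prec_i$.
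Suppose that $u \prec_i w$.
Take a shortest sequence $u=v_0 <_x v_1 <_x \dots <_x v_h=w$ in $V_i$ whose consecutive terms are non-adjacent.
As $uw$ is an edge, $h \geq 2$.
If $y(u)=i$, then $v_0 <_y v_1$, so $v_0v_2 \notin E(G)$ by (M), and $v_1$ can be removed from the sequence.
If $y(w)=i$, then $v_{h-1}$ can be removed in the same way.
This contradiction proves the claim.

The string of $v$ goes through the points $(x(v),0), (x(v),1), \dots, (x(v),y(v))$.
Between heights $i-1$ and $i$, we take one horizontal line for each linear extension of $\prec_i$, place the vertices of $V_i$ on it in that order, and interpolate linearly.
Two strings of $V_i$ meet in this strip exactly when they are incomparable in $\prec_i$.
Adjacent vertices thus meet, by the claim.
Non-adjacent vertices are comparable in every $V_i$ containing both, so they do not meet.
\end{proof}

\begin{lemma}\label{lem:closure}
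Every graph with a filament model has a monotone model.
Graphs with a monotone model are closed under induced subgraphs and lexicographic products.
\end{lemma}
\begin{proof}
Given a filament model, let $<_x$ order the vertices by left endpoint, and $<_y$ by right endpoint.
Let $u,v,w$ be as in (M).
By (F1), $\ell(u)<\ell(v)<\ell(w)<r(u)$.
Hence $I(v)$ meets $I(u)$, and $I(v) \subsetneq I(u)$ by (F2).
If $r(v)>\ell(w)$, then $I(w) \subsetneq I(v)$ by (F2), and (F3) contradicts $uw \in E(G)$.
So $r(v)<\ell(w)<\min(r(u),r(w))$, as required.

Closure under induced subgraphs is immediate.
Given monotone models of $G$ and $H$, define both orders on $V(G) \times V(H)$ lexicographically.
Let $(u,u') <_x (v,v') <_x (w,w')$ satisfy the assumption of (M) in $G \cdot H$.
If $u=w$, then $u=v=w$, and we apply (M) in $H$.
Otherwise $uw \in E(G)$.
Then $v \notin \{u,w\}$, as $(v,v')$ is adjacent to neither of the two other vertices, and we apply (M) in $G$.
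\end{proof}

\section{Interval filament graphs may need $\omega(3\omega-1)/2$ colors}

We now prove Theorem~\ref{thm:filament}.
Throughout the section, $\varepsilon \in (0,1)$ is fixed.
For a family $\I$ of intervals and a point $p$, we denote by $\I(p)$ the set of intervals of $\I$ that contain~$p$.

\subsection{Some point sees almost three units of color}

A \emph{dyadic interval of level $i$} is an interval $[j2^{-i},(j+1)2^{-i}]$, where $j$ is an integer and $0 \leq j<2^i$.
Two intervals \emph{abut} if the right endpoint of one is the left endpoint of the other.
Let $D_m$ be the graph on the dyadic intervals of levels $0,\dots,m$ in which abutting intervals are adjacent.
It is triangle-free: among three intervals with disjoint interiors, the leftmost and the rightmost do not abut.

\begin{lemma}\label{lem:dyadic}
For every positive integer $m$, we have $\chi_f(D_m) \geq 3-\frac{12}{m+5}$.
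\end{lemma}
\begin{proof}
Let $S$ be an independent set of $D_m$.
Label a point of $[0,1]$ by~1 if it is the left endpoint of a member of $S$, and by~0 otherwise.
The \emph{type} of an interval is the label of its left endpoint followed by that of its right endpoint.
As $S$ is independent, all its members have type~10.

Let $a_i$ and $a'_i$ be the total lengths of the intervals of level $i$ of type 10 and of type 01, respectively.
These two types alternate along a level, so $a'_i \geq a_i-2^{-i}$.
At most one half of any dyadic interval has type 10, and neither half does if the interval has type~01.
Thus $a_{i+1} \leq (1-a'_i)/2$, which gives
\[
a_i+2a_{i+1} \leq 1+2^{-i}.
\]
Summing over $i=0,\dots,m-1$, we get $3\sum_{i=0}^m a_i \leq m+2+2a_0+a_m \leq m+5$.
So the members of $S$ have total length at most $(m+5)/3$.

The vertices of $D_m$ have total length $m+1$.
In a $b$-coloring, each of them lies in $b$ color classes.
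There are therefore at least $3b(m+1)/(m+5)$ colors.
\end{proof}

We next gather these colors above a single point.
The recursion is in the spirit of the probe construction of Pawlik et al.~\cite{Pawlik14}.

\begin{lemma}\label{lem:point}
There are a finite family $\I$ of closed intervals with distinct endpoints, and a finite non-empty set $P$ of points that are not endpoints, such that:
\begin{enumerate}
\item the overlap graph of $\I$ is triangle-free;
\item for every $p \in P$, the intervals of $\I(p)$ are pairwise nested;
\item for every $b$ and every $b$-coloring $\varphi$ of the overlap graph of $\I$, some $p \in P$ satisfies $|\varphi(\I(p))| \geq (3-\varepsilon)b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $m$ with $12/(m+5) \leq \varepsilon/2$, and $\eta>0$ with $(m+1)\eta<2^{-m-2}$.
For each $i \leq m$, extend every dyadic interval of level $i$ by $(m+1-i)\eta$ on both sides, and call the resulting family~$\D$.
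Its endpoints are distinct.
Nested intervals stay nested, disjoint intervals stay disjoint, and abutting intervals now overlap.
Hence the overlap graph of $\D$ is $D_m$.
Let $Q$ be the set of midpoints of the dyadic intervals of level~$m$.
Every interval of $\D$ contains a point of $Q$, and for each $q \in Q$ the intervals of $\D(q)$ are pairwise nested.

Let $\I_0$ be empty, and let $P_0$ consist of a single point.
To define $(\I_{n+1},P_{n+1})$, start from $\D$ and choose pairwise disjoint neighborhoods of the points of $Q$ that contain no endpoint.
Place a scaled copy of $(\I_n,P_n)$ in each of them.
Then $\I_{n+1}$ consists of $\D$ and all copies of $\I_n$, while $P_{n+1}$ is the union of the copies of $P_n$.
The overlap graph of $\I_n$ is a disjoint union of copies of $D_m$, so the first item holds for every $n$.
The second item follows by induction.

Set $\gamma := \varepsilon/(2|Q|)$.
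We claim that for every $b$-coloring $\varphi$ of the overlap graph of $\I_n$ and every finite set $C$ of colors, there is $p \in P_n$ with
\[
|C \cup \varphi(\I_n(p))| \geq \min\bigl(|C|+n\gamma b,\ (3-\varepsilon)b\bigr).
\]
This is clear for $n=0$.
To pass from $n$ to $n+1$, we may assume that $|C|<(3-\varepsilon)b$.
By Lemma~\ref{lem:dyadic}, the outermost family $\D$ uses at least $(3-\varepsilon/2)b$ colors, hence at least $\varepsilon b/2$ colors outside $C$.
The sets $\D(q)$ cover $\D$.
So for some $q \in Q$, the set $C' := C \cup \varphi(\D(q))$ has size at least $|C|+\gamma b$.
Apply the induction hypothesis to $C'$ and the copy placed at $q$.
The point $p$ that it returns lies in every interval of $\D(q)$, which proves the claim.

The third item follows by taking $C=\emptyset$ and $n = \lceil 3/\gamma \rceil$.
\end{proof}

\subsection{A weighted on-line game}

For a positive integer $t$, the \emph{$t$-game} is played by Presenter and Painter.
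Painter first announces a positive integer $b$.
Presenter then builds a poset, one element per round.
In each round, she chooses a down-set $D$ of the current poset, and adds an element that is above all of $D$ and incomparable to every other element.
The width must remain at most $t$.
The new element is \emph{tight} if, when it is added, it belongs to an antichain of size $t$.
Otherwise it is \emph{slack}.

Painter answers by giving the new element $e$ a finite set $\psi(e)$ of colors, disjoint from the sets of all elements incomparable to $e$.
This set must have size at least $b$ if $e$ is tight, and at least $(3-\varepsilon)b$ if $e$ is slack.
As before, $\psi(X) := \bigcup_{e \in X}\psi(e)$.
With a single color per element, this is the game on up-growing orders studied by Felsner~\cite{Felsner97}.

A strategy of Presenter is \emph{bounded} if its number of rounds is at most a function of $t$ and $\varepsilon$.
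In particular, this bound does not depend on $b$.

\paragraph{Playing beside a top chain.}
A \emph{top chain} is a possibly empty chain that is also an up-set.
Suppose that $t \geq 2$, and that $Z$ is a top chain at some moment of the $t$-game.
Call the elements present at that moment \emph{old}.
Presenter can then run any strategy for the $(t-1)$-game \emph{beside $Z$}, as follows.
Each new element is put above all old elements outside $Z$, and is incomparable to all elements of $Z$.
The relations among the new elements are those that the strategy dictates.

The old elements outside $Z$ form a down-set, so each move is indeed given by a down-set.
An antichain that contains a new element consists of new elements and at most one element of~$Z$.
Hence the width remains at most $t$, and an element that is slack in the $(t-1)$-game is slack in the $t$-game.
Painter's answers are therefore legal in the $(t-1)$-game.
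Moreover:
\begin{itemize}
\item no new element gets a color of $\psi(Z)$;
\item $Z$ remains a top chain;
\item every top chain of the poset of new elements is a top chain of the whole poset.
\end{itemize}

Set $c_t := 1+(t-1)(3-2\varepsilon)$.

\begin{lemma}\label{lem:chain}
In the $t$-game, Presenter has a bounded strategy that ends with a top chain $Z$ satisfying $|\psi(Z)| \geq c_t b$.
\end{lemma}
\begin{proof}
We use induction on $t$.
For $t=1$, one element suffices.
For $t \geq 2$, Presenter maintains a top chain $Z$, initially empty, and repeats the following phase while $|\psi(Z)|<c_t b$.

She first runs the strategy for $t-1$ beside $Z$.
This gives a top chain $X$ with $|\psi(X)| \geq c_{t-1}b$ and $\psi(X) \cap \psi(Z)=\emptyset$.
She then adds an element $e$ above all existing elements.
This does not increase the width, and $e$ is slack because $t \geq 2$.
Both $Z \cup \{e\}$ and $X \cup \{e\}$ are top chains.

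If $|\psi(e) \setminus \psi(Z)| \geq \varepsilon b$, she replaces $Z$ by $Z \cup \{e\}$.
Otherwise at least $(3-2\varepsilon)b$ colors of $e$ lie in $\psi(Z)$, and thus outside $\psi(X)$.
In that case,
\[
|\psi(X \cup \{e\})| \geq c_{t-1}b+(3-2\varepsilon)b = c_t b,
\]
and she stops with the top chain $X \cup \{e\}$.

Each phase either ends the strategy or adds at least $\varepsilon b$ colors to $\psi(Z)$.
So there are at most $\lceil c_t/\varepsilon \rceil$ phases, and the strategy is bounded.
\end{proof}

\begin{lemma}\label{lem:game}
In the $t$-game, Presenter has a bounded strategy that forces Painter to use at least $\bigl(\frac{t(3t-1)}{2}-\varepsilon t(t-1)\bigr)b$ colors.
\end{lemma}
\begin{proof}
The stated quantity equals $(c_1+\dots+c_t)b$.
Presenter first obtains a top chain $Z$ with at least $c_t b$ colors, by Lemma~\ref{lem:chain}.
If $t \geq 2$, she then runs beside $Z$ the strategy given by induction for $t-1$.
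It forces at least $(c_1+\dots+c_{t-1})b$ colors, none of which is in $\psi(Z)$.
\end{proof}

\subsection{From the game to a graph}

Fix $t$, and let $N$ bound the number of rounds of the strategy of Lemma~\ref{lem:game}.
Let $(\I,P)$ be given by Lemma~\ref{lem:point}.

\paragraph{Definition of the graph $G$.}
We build $G$ and its intervals step by step, starting from the empty graph.
Along the way, we keep a list of points of the real line, called \emph{sites}, that are yet to be processed.
No site in the list is an endpoint of an interval.

A site $s$ has a \emph{depth} $n \leq N$.
It comes with a poset $\prec$ on $[n]$ that can be presented in the $t$-game in the order $1,\dots,n$.
It also comes with a partition $X_1,\dots,X_n$ of the vertices whose interval contains $s$.
We maintain the following properties for every site in the list:
\begin{itemize}
\item[(S1)] each $X_i$ is an independent set;
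\item[(S2)] for $i<j$, every interval of $X_j$ is strictly contained in every interval of $X_i$;
\item[(S3)] for $i<j$, the sets $X_i$ and $X_j$ are anticomplete if $i \prec j$, and complete otherwise.
\end{itemize}
Initially there is a single site, of depth~0.

To \emph{process} a site $s$ of depth $n<N$, remove it from the list.
Choose an open interval $J$ around $s$ that contains no endpoint and no other site of the list.
Consider all legal moves of Presenter from the poset of $s$, each given by a down-set $D \subseteq [n]$.
Reserve pairwise disjoint subintervals of $J$, one for each move.
In the subinterval of the move $D$, insert a \emph{block}:
\begin{itemize}
\item if the new element $n+1$ is slack, the block is a scaled copy of $(\I,P)$;
\item if it is tight, the block is a single interval together with its midpoint.
\end{itemize}
The intervals of the block become new vertices.
Two of them are adjacent if they overlap.
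All of them are made adjacent to every vertex of $\bigcup_{i \in [n] \setminus D} X_i$, and no other edge is added.

Each point $p$ of the block becomes a site of depth $n+1$.
Its poset is the result of the move $D$.
Its partition is $X_1,\dots,X_n,X_{n+1}$, where $X_{n+1}$ consists of the intervals of the block that contain~$p$.
Property (S1) follows from the second item of Lemma~\ref{lem:point}, and (S2) and (S3) hold by construction.
The other sites in the list are not affected.

We stop when all sites in the list have depth $N$.
Each site gives rise to finitely many sites of the next depth, so the resulting graph $G$ is finite.

\begin{lemma}\label{lem:model}
The intervals form a filament model of $G$, and $\omega(G) \leq t$.
\end{lemma}
\begin{proof}
We check that both properties survive the processing of a site $s$.
An old interval either contains $J$, in which case its vertex is in $X_1 \cup \dots \cup X_n$, or is disjoint from $J$.
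Intervals of different new blocks are disjoint.
So the endpoints remain distinct, and (F1) and (F2) are preserved.

For (F3), let $I(u) \subsetneq I(v) \subsetneq I(w)$ with $uv,vw \notin E(G)$.
We may assume that $u$ is new, as otherwise all three vertices are old.
Let $D$ be the move of the block containing $u$.
\begin{itemize}
\item If $w$ is new, then $u$ and $w$ are nested intervals of one block, so they are non-adjacent.
\item If $v$ is new and $w$ is old, then $u$ and $v$ lie in the same block and have the same old neighbors. So $uw \notin E(G)$.
\item If $v$ and $w$ are old, then $w \in X_i$ and $v \in X_j$ with $i \leq j$, by (S2).
As $uv \notin E(G)$, we have $j \in D$.
As $vw \notin E(G)$, we have $i=j$ or $i \prec j$, by (S3).
Since $D$ is a down-set, $i \in D$, and so $uw \notin E(G)$.
\end{itemize}

Now let $K$ be a clique that contains a new vertex, say from the block of the move $D$.
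All its new vertices lie in that block, and its old vertices lie in $\bigcup_{i \in [n] \setminus D} X_i$.
By (S1), $K$ has at most one vertex in each $X_i$.
By (S3), the indices $i$ for which $K$ meets $X_i$ form, together with $n+1$, an antichain of the new poset.
If $n+1$ is tight, then $K$ has at most $t-1$ old vertices and one new vertex.
If $n+1$ is slack, then $K$ has at most $t-2$ old vertices, and at most two new ones since the block is triangle-free.
In both cases, $|K| \leq t$.
\end{proof}

\begin{lemma}\label{lem:colors}
We have $\chi_f(G) \geq \frac{t(3t-1)}{2}-\varepsilon t(t-1)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a $b$-coloring of $G$.
We turn it into a strategy of Painter for the first $N$ rounds of the $t$-game.
He announces $b$.
After $n$ rounds, he holds a site of depth $n$ from the construction.
Its poset is the one presented so far, and its partition satisfies $\psi(i)=\varphi(X_i)$ for every $i \in [n]$.

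When Presenter plays a move $D$, Painter looks at the block inserted for $D$ at his site.
If the new element is tight, he moves to the only point of this block.
If it is slack, he moves to a point given by the third item of Lemma~\ref{lem:point}, applied to the restriction of $\varphi$ to the block.
He then answers $\psi(n+1) := \varphi(X_{n+1})$.
This set has the required size.
By (S3), it is disjoint from $\psi(i)$ whenever $i$ is incomparable to $n+1$.
So the answer is legal.

Against the strategy of Lemma~\ref{lem:game}, Painter uses at least $\bigl(\frac{t(3t-1)}{2}-\varepsilon t(t-1)\bigr)b$ colors, and all of them are colors of $\varphi$.
\end{proof}

Choose $\varepsilon$ so that $\varepsilon t(t-1) \leq \delta$.
Theorem~\ref{thm:filament} then follows from Lemmas~\ref{lem:filament}, \ref{lem:model}, and~\ref{lem:colors}.

\section{Lower bound for outerstring graphs}

It remains to amplify the triangle-free case.
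We recall the statement.

\begin{mainagain}
For every positive integer $k$, there is a monotone outerstring graph $G$ with $\omega(G) \leq 2^k$ and $\alpha(G) < |V(G)|/(5^k-1)$.
In particular, $\chi(G) \geq 5^k$.
\end{mainagain}

\begin{proof}
Choose $\delta \in (0,1)$ with $(5-\delta)^k>5^k-1$.
By Lemmas~\ref{lem:model} and~\ref{lem:colors}, applied with $t=2$ and $\varepsilon=\delta/2$, there is a triangle-free graph $F$ that has a filament model and satisfies $\chi_f(F) \geq 5-\delta$.

Let $H$ be the lexicographic product of $k$ copies of $F$.
By Lemma~\ref{lem:product},
\[
\omega(H) \leq 2^k \qquad\text{and}\qquad \chi_f(H) \geq (5-\delta)^k>5^k-1.
\]
By Lemma~\ref{lem:closure}, $H$ has a monotone model.

Take non-negative integer weights $(w_v)_{v \in V(H)}$, with total $W>0$, such that every independent set of $H$ has weight at most $W/\chi_f(H)$.
Let $G$ be obtained from $H$ by replacing each vertex $v$ with $w_v$ pairwise non-adjacent copies, where copies of distinct vertices are adjacent exactly when the original vertices are.
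Then $|V(G)|=W$ and $\omega(G) \leq 2^k$, and
\[
\alpha(G) \leq \frac{W}{\chi_f(H)} < \frac{|V(G)|}{5^k-1}.
\]

The graph $G$ is an induced subgraph of the lexicographic product of $H$ with an edgeless graph.
Any two linear orders form a monotone model of an edgeless graph.
So $G$ has a monotone model by Lemma~\ref{lem:closure}, and it is a monotone outerstring graph by Lemma~\ref{lem:draw}.
Finally, $\chi(G) \geq |V(G)|/\alpha(G)>5^k-1$, and $\chi(G)$ is an integer.
\end{proof}

\end{document}
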